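\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:reps}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\SHI}{\underline{\mathbf{SHI}}}

\title{Stein fillings, $SU(2)$ representations, and Floer's exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek proved that the boundary of a Stein domain other than a homology ball has a nontrivial $SU(2)$ representation. We give a short proof, which looks at one instanton cobordism map for a bundle that is nontrivial over the Stein domain. Floer's exact triangle shows that this map is nonzero, while in the absence of representations a dimension count shows that it vanishes. We also give a short proof of their theorem that Stein structures with distinct real Chern classes have linearly independent instanton contact invariants. Neither proof uses Witten's conjecture or Seiberg--Witten theory.
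\end{abstract}

\maketitle

\section{Introduction}

In \cite{BS18}, Baldwin and Sivek showed that the Stein fillings of a 3-manifold constrain its fundamental group. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BS18}}]\label{thm:reps}
Let $W$ be a Stein domain with boundary $Y$. If every homomorphism $\pi_1(Y)\to SU(2)$ is trivial, then $W$ is an integer homology ball.
\end{theorem}

They deduced this from a result about the invariant $\Theta(\xi)\in\SHI(-Y(p))$ which they had associated in \cite{BS16} to a contact manifold $(Y,\xi)$ with base point $p$. We give a simpler proof of that result too.

\begin{theorem}[{\cite[Theorem 1.6]{BS18}}]\label{thm:indep}
Let $J_1,\dots,J_n$ be Stein structures on a compact oriented 4-manifold $W$, and let $\xi_j$ be the contact structure that $J_j$ induces on $Y=\partial W$. If no two of the classes $c_1(J_j)$ agree in $H^2(W;\R)$, then $\Theta(\xi_1),\dots,\Theta(\xi_n)$ are linearly independent in $\SHI(-Y(p))$.
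\end{theorem}

For context, we recall the original arguments. Theorem \ref{thm:indep} is proved in \cite{BS18} by computing Donaldson invariants of a closed Lefschetz fibration from its Seiberg--Witten invariants. This requires theorems of Taubes, as well as a case of Witten's conjecture which Kronheimer and Mrowka \cite{KM04} derived from the work of Feehan and Leness. The fibration must also be modified until its Betti numbers fit that case. The proof of Theorem \ref{thm:reps} then has three cases:
\begin{itemize}
\item if $b_2^+(W)>0$, it uses the Lisca--Mati\'c embedding of $W$ in a K\"ahler surface and Donaldson's nonvanishing theorem for such surfaces;
\item if $c_1(J)\neq0$, it applies Theorem \ref{thm:indep} to $J$ and its conjugate, and then compares several versions of instanton homology;
\item in the remaining case, it uses Fr{\o}yshov's $h$-invariant.
\end{itemize}

Our proof of Theorem \ref{thm:reps} uses none of these tools, and involves no contact invariants, Chern classes or closed 4-manifolds. The idea is to vary the bundle. We place $W$ in a Lefschetz fibration $X$ over the annulus with closed fiber $R$, and make two observations about the cobordism map $I_*(X)_w$.
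\begin{enumerate}
\item For \emph{every} $w$ with $w\cdot R$ odd, this map is an isomorphism between the top eigenspaces of $\mu(R)$. This follows from Floer's exact triangle.
\item If $Y$ has no nontrivial representations and $w|_W\not\equiv0\pmod 2$, then the map is zero. This follows from a dimension count.
\end{enumerate}
Unless $W$ is a homology ball, there is a $w$ to which both apply, and the theorem follows.

The first observation also replaces Witten's conjecture in the proof of Theorem \ref{thm:indep}. Together with the structure theorem for Donaldson invariants and the adjunction inequality for symplectic surfaces, it shows that inserting $e^{t\Sigma}$ multiplies the isomorphism above by $\exp(t^2\Sigma^2/2+tK_X\cdot\Sigma)$. Theorem \ref{thm:indep} then reduces to the linear independence of distinct exponential functions.

Several ingredients have precedents. The proof of (1) adapts an argument of Ozsv\'ath and Szab\'o \cite[\S5]{OS04} in Heegaard Floer homology. Instanton nonvanishing theorems for Lefschetz fibrations were announced by Kronheimer and Mrowka \cite[\S7.9]{KM10}, using excision, and proved by Sivek \cite{Siv15}, using Witten's conjecture; see \cite[\S7]{DIS24} for an excision argument in rank three. The count in (2) is the one behind Donaldson's connected sum theorem \cite{Don90}, with $w_2$ used to exclude flat connections as in \cite{MM92}. Mrowka had pointed out that the case $b_2^+(W)>0$ of Theorem \ref{thm:reps} follows from the methods of \cite{KM04}; see \cite[\S1.1]{BS16}. What is new here is the use of (1) against (2) for a bundle twisted over the filling, which also handles negative definite fillings. For Theorem \ref{thm:indep} we keep the general plan of Plamenevskaya \cite{Pla04} and of \cite{BS18}, and we borrow two short arguments from \cite{Siv15}, which are credited where they occur. No result proved in \cite{BS18} is assumed.

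\subsection{Organization}
Section \ref{sec:background} states the results that we quote. We prove Theorem \ref{thm:reps} in Section \ref{sec:reps} and Theorem \ref{thm:indep} in Section \ref{sec:contact}. Subsections \ref{ssec:donaldson} and \ref{ssec:theta} are needed only for the latter.

\section{Background}\label{sec:background}

Manifolds are smooth and oriented, and Floer homology has complex coefficients.

\subsection{Instanton Floer homology}
We follow \cite{Don02} and \cite[\S7]{KM10}. Let $w$ be a Hermitian line bundle over a closed, connected 3-manifold $Y$. We write $w$ also for its Chern class, or for a dual cycle. The pair $(Y,w)$ is \emph{admissible} if $w$ is odd on some surface. It then has a Floer homology group $I_*(Y)_w$, built from connections on the $SO(3)$ bundle $\ad(E)$, where $E$ is a $U(2)$ bundle with determinant $w$. All generators are irreducible.

A cobordism $(X,w)$ between admissible pairs induces a map $I_*(X)_w$, which counts instantons of index zero. More generally, it induces maps $I_*(X,z)_w$ which are linear in
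\[ z\in\operatorname{Sym}\big(H_0(X;\R)\oplus H_2(X;\R)\big), \]
with $I_*(X,1)_w=I_*(X)_w$. Up to signs and isomorphisms of the ends, these depend on $w$ only through $\ad(E)$. They compose when cobordisms are glued, the insertions being multiplied, and they are transposed when a cobordism is turned upside down. Either end may be empty, with $I_*(\emptyset)=\C$.

Inserting a surface $R\subset Y$ or a point $x$ in the product cobordism gives commuting operators $\mu(R)$ and $\mu(x)$. Cobordism maps intertwine the operators associated to classes which are homologous in the cobordism. If $R$ is connected of genus $g\geq2$, we write $I_*(Y|R)_w$ for the generalized $(2g-2)$-eigenspace of $\mu(R)$, and call it the \emph{top eigenspace}.

\begin{theorem}[{\cite{Mun99}, \cite[Corollary 7.2, Proposition 7.4]{KM10}}]\label{thm:munoz}
Let $R$ be a closed, connected surface of genus $g\geq1$.
\begin{enumerate}
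\item If $R\subset Y$ and $w\cdot R$ is odd, then every eigenvalue of $\mu(R)$ on $I_*(Y)_w$ has absolute value at most $2g-2$.
\item If $g\geq2$ and $\alpha=\{\mathrm{pt}\}\times S^1$, then $I_*(R\times S^1|R)_\alpha\cong\C$, and $\mu(x)$ acts on it by $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Floer \cite{Flo90}; see \cite[Theorem 2.1 and \S3]{Sca15}}]\label{thm:triangle}
Let $X:Y\to Y'$ be the cobordism given by attaching a 2-handle along a knot $v$ with framing $\lambda$, and let $w$ be any line bundle over $X$. Let $Y''$ be the result of $(\lambda+1)$-surgery on $v$. There is a bundle $w''$ over $Y''$, agreeing with $w$ away from $v$, such that if all three pairs are admissible then there is an exact triangle
\[ \dots\to I_*(Y)_w\xrightarrow{I_*(X)_w}I_*(Y')_w\to I_*(Y'')_{w''}\to\cdots. \]
The other two maps are induced by 2-handle cobordisms which are products away from $v$.
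\end{theorem}

\begin{remark}
It matters to us that $w$ is arbitrary. The triangle in \cite[\S\S3.1--3.3]{Sca15} starts from any $SO(3)$ bundle over $Y$ and any trivialization of it near $v$. The bundle over $X$ is formed by using this trivialization to attach the trivial bundle over the handle. Every bundle over $X$ arises in this way, because the handle is contractible.
\end{remark}

\subsection{Stein manifolds and Lefschetz fibrations}
Our Lefschetz fibrations $\pi:X\to B$ always have connected fibers, \emph{nonseparating} vanishing cycles, and at most one critical point in each fiber. Each critical point contributes a 2-handle, attached along the vanishing cycle with framing one less than the fiber framing \cite[\S8.2]{GS99}. The canonical class $K_X$ is the class which equals $-e(\ker d\pi)-\pi^*e(TB)$ away from the critical points.

\begin{theorem}[{\cite{LP01,AO01}, \cite[\S3 and Appendix A]{Pla04}}]\label{thm:palf}
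A Stein domain $(W,J)$ admits a Lefschetz fibration over $D^2$, whose fiber $S$ has connected nonempty boundary, such that $K_W=-c_1(J)$ and the boundary open book supports the induced contact structure. By stabilizing, one can give $S$ any sufficiently large genus.
\end{theorem}

\subsection{Donaldson invariants}\label{ssec:donaldson}
Let $Z$ be a closed 4-manifold with $b_1(Z)=0$ and $b_2^+(Z)>1$ odd. Its Donaldson series is $\cD^w_Z(h)=D^w_Z((1+\frac x2)e^h)$. When $Z$ is cut along admissible 3-manifolds, $D^w_Z$ is the composite of the maps of the pieces, up to a nonzero normalizing constant which we suppress \cite[Chapter 6]{Don02}.

\begin{theorem}[{\cite[Theorems 1.7 and 8.1]{KM95}}]\label{thm:structure}
Suppose that $Z$ as above contains a genus 2 surface of square 2. Then there are finitely many \emph{basic classes} $K\in H^2(Z;\Z)$ and rational numbers $a_K$, the latter depending on $w$, such that
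\[ \cD^w_Z(h)=e^{h\cdot h/2}\sum_K a_Ke^{K\cdot h}. \]
Each basic class satisfies $K\cdot F+F\cdot F\leq 2g(F)-2$ for every connected embedded surface $F$ of positive square.
\end{theorem}

If $\omega$ is an integral symplectic form on $Z$, then a positive multiple of $[\omega]$ is dual to a connected symplectic surface $F$ \cite{Don96}. For this surface the canonical class $K_\omega$ gives equality in the bound above. Hence, as Donaldson observed, every basic class satisfies
\begin{equation}\label{eq:donaldson}
K\cdot[\omega]\leq K_\omega\cdot[\omega].
\end{equation}
We will apply this to the forms supplied by the Thurston--Gompf construction.

\begin{theorem}[{\cite[Theorem 10.2.18 and its proof]{GS99}}]\label{thm:gompf}
Let $Z\to S^2$ be a Lefschetz fibration with closed fiber $R$ and nonseparating vanishing cycles, and let $u\in H^2(Z;\Z)$ satisfy $u\cdot R>0$. For all large $m$, the class $u+m\PD(R)$ contains a symplectic form $\omega$ for which the fibers are symplectic. In particular, $K_\omega=K_Z$.
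\end{theorem}

\subsection{The contact invariant}\label{ssec:theta}
We recall the definition of $\Theta(\xi)$ from \cite{BS16}, in the form given in \cite[\S2.5]{BS18}. An open book $(S,h)$ supporting $\xi$ splits $Y$ into handlebodies $H=S\times[-1,1]$ and $H'$. Choose arcs $c_i$ which cut $S$ into a disk. The curves
\[ \gamma_i=(c_i\times\{1\})\cup(\partial c_i\times[-1,1])\cup(h(c_i)\times\{-1\})\subset\partial H \]
bound disks $D_i$ which cut $H'$ into a ball. This is taken to be a Darboux ball about $p$, and its complement is $Y(p)$.

Glue a connected surface $T$ of large genus to $S$ to form a closed surface $R$, and extend $h$ by the identity. Write
\[ R\times_hS^1=R\times[-1,3]/\big((y,3)\sim(h(y),-1)\big)=H\cup Q, \]
where $Q$ is the closure of the complement of $H$. Let $V$ be the trace of surgery on the curves $\gamma_i\subset R\times_hS^1$, framed by $\partial H$. This surgery attaches 3-dimensional 2-handles along the $\gamma_i$ to both $H$ and $Q$, and then glues the two results along their boundary spheres. From $H$ we get $Y(p)$. The piece $Q$ is also the complement of $S\times[-1,1]$ in $R\times S^1$, where $\gamma_i$ bounds $c_i\times[-1,1]$, so from $Q$ we get $R\times S^1$ minus a ball. Thus $V$ is a cobordism from $R\times_hS^1$ to
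\[ \bar Y=Y\#(R\times S^1). \]

Let $\alpha=\{q\}\times S^1$ for an interior point $q\in T$, let $\eta\subset T\times\{2\}$ be a nonseparating curve disjoint from $\alpha$, and let $\nu$ be the cylinder on $\alpha\sqcup\eta$. The group $\SHI(-Y(p))$ is represented by $I_*(-\bar Y|R)_{\alpha\sqcup\eta}$. (In \cite{BS18} this same space is described as the $(2-2g)$-eigenspace of $\mu(-R)$.) The contact invariant, defined up to a nonzero scalar, is
\[ \Theta(\xi)=I_*(-V)_\nu(\mathbf1), \]
where $\mathbf 1$ generates $I_*(-R\times_hS^1|R)_{\alpha\sqcup\eta}\cong\C$.

\section{Stein fillings and representations}\label{sec:reps}

In this section we establish the two observations from the introduction, and then combine them to prove Theorem \ref{thm:reps}.

\subsection{Lefschetz cobordisms}\label{ssec:lefschetz}

\begin{definition}
A \emph{Lefschetz cobordism} is a Lefschetz fibration over an annulus with closed fiber $R$ of genus $g\geq2$. Either boundary component may be taken as the incoming end.
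\end{definition}

\begin{proposition}\label{prop:iso}
Let $X:Y_0\to Y_1$ be a Lefschetz cobordism. For every $w\in H^2(X;\Z)$ with $w\cdot R$ odd, the map $I_*(X)_w$ restricts to an isomorphism $I_*(Y_0|R)_w\to I_*(Y_1|R)_w$.
\end{proposition}

\begin{proof}
By cutting the base into concentric annuli, we may assume that there is one critical point. Then $X$ is a 2-handle cobordism along a nonseparating curve $v$ in a fiber, with framing one less than the fiber framing. The third manifold $Y''$ in Theorem \ref{thm:triangle} is therefore the result of fiber-framed surgery on $v$.

A fiber $R$ which misses $v$ survives in all three manifolds and cobordisms. So all three bundles are odd on $R$, hence admissible, and all three maps commute with $\mu(R)$. The triangle thus restricts to an exact triangle of top eigenspaces. In $Y''$, the fiber through $v$ compresses along $v$, so $R$ is homologous to a connected surface of genus $g-1\geq1$. By Theorem \ref{thm:munoz}(1), the eigenvalues of $\mu(R)$ on $I_*(Y'')_{w''}$ have absolute value at most $2g-4$. Hence $I_*(Y''|R)_{w''}=0$, and exactness completes the proof.
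\end{proof}

Every Stein domain $W$ lies in a Lefschetz cobordism, as follows. Take a fibration of $W$ as in Theorem \ref{thm:palf}, with fiber $S$ and monodromy $h$. Viewing the base as a square, we have
\begin{equation}\label{eq:W}
W=\big(S\times[-1,1]\times[\tfrac12,1]\big)\cup(\text{2-handles}),
\end{equation}
where the handles are attached along vanishing cycles in fibers $S\times\{t\}\times\{1\}$ with $-1<t<1$. Cap off $S$ to a closed surface $R=S\cup T$ of genus at least 2, and regard $[-1,1]$ as an arc in $S^1$. Attaching the same handles to a larger product gives a Lefschetz cobordism
\begin{equation}\label{eq:X}
X=\big(R\times S^1\times[0,1]\big)\cup(\text{2-handles})
\end{equation}
from $R\times S^1$ to $R\times_hS^1$. It contains $W$, and its fibration restricts to that of $W$. Note that $W$ is disjoint from $T\times S^1\times[0,1]$ away from $\partial T$, and from the incoming end.

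\subsection{A vanishing theorem}

\begin{proposition}\label{prop:vanish}
Let $(X,w)$ be a connected cobordism between admissible pairs $(Y_0,w)$ and $(Y_1,w)$. Let $W$ be a compact, connected 4-manifold in the interior of $X$, with connected boundary $Y$. Suppose that
\begin{enumerate}
\item every homomorphism $\pi_1(Y)\to SU(2)$ is trivial;
\item $\pi_1(Y)\to\pi_1(W)$ is surjective;
\item $w|_W$ is nonzero modulo $2$.
\end{enumerate}
Then $I_*(X)_w=0$.
\end{proposition}

\begin{proof}
By (1), $Y$ is an integer homology sphere. Every $SO(3)$ representation of $\pi_1(Y)$ therefore lifts to $SU(2)$, and so the only flat $SO(3)$ connection on $Y$ is the trivial connection $\theta$. It is nondegenerate because $H^1(Y;\R)=0$, and its stabilizer has dimension 3. By (2), we have $H_1(W)=0$, and every flat $SO(3)$ connection on $W$ has trivial holonomy. By (3), it follows that a bundle over $W$ with $w_2\equiv w$ has \emph{no} flat connections.

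Add a cylindrical end to $W$, and let $A$ be a finite energy anti-self-dual connection on such a bundle. It is asymptotic to $\theta$, so its index, meaning the expected dimension of its moduli space, is given by the same formula as on a closed manifold \cite[Chapters 3--4]{Don02}:
\[ \ind(A)=8\kappa(A)-3(1+b_2^+(W)). \]
Here the charge $\kappa(A)$ is a positive multiple of the energy, and it is nonzero because $A$ is not flat. We claim that the metric on $W$ can be chosen so that every such $A$ satisfies
\begin{equation}\label{eq:index}
\ind(A)>-3.
\end{equation}
If $b_2^+(W)=0$, this is immediate for any metric. If $b_2^+(W)>0$, then for a generic metric there are no reducible non-flat solutions and the irreducible ones are regular, so that $\ind(A)\geq0$. This is the generic metrics theorem \cite[\S4.3]{DK90}, in its form for cylindrical ends \cite{MMR94}; holonomy $O(2)$ does not occur because $H^1(W;\Z/2\Z)=0$. Fix a metric for which \eqref{eq:index} holds.

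Let $N$ be the closure of $X\smallsetminus W$, with cylindrical ends added, and let $X_n$ be $X$ with a neck of length $n=1,2,\dots$ inserted along $Y$. Every solution on $N$ or $X_n$ is irreducible, since its limit on $Y_0$ is. As in the definition of the cobordism map \cite[\S3]{KM11}, a generic holonomy perturbation supported on the ends and collars of $Y_0$ and $Y_1$ therefore makes the moduli spaces on $N$ and on all of the $X_n$ regular. The equations on $W$ and on the neck are not perturbed.

If $I_*(X)_w\neq0$, then each $X_n$ carries an instanton of index zero. Pass to a subsequence along which their limits on $Y_0$ and $Y_1$ are constant. Their energies are then bounded, so a further subsequence is chain convergent \cite[\S5.1]{Don02}. The limit consists of solutions $A_W$ on $W$ and $A_N$ on $N$, together with finitely many bubbles and trajectories on cylinders. Since bubbling does not change $w_2$, the connection $A_W$ satisfies \eqref{eq:index}, and regularity gives $\ind(A_N)\geq0$.

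Now we add up the indices. Gluing along $\theta$ contributes 3. A bubble, or a trajectory on $\R\times Y$ together with its extra gluing parameters, contributes a positive multiple of 8. A trajectory on $\R\times Y_0$ or $\R\times Y_1$ contributes a positive amount by regularity. Thus
\[ 0\geq\ind(A_W)+3+\ind(A_N)>0, \]
which is absurd.
\end{proof}

\subsection{The existence of representations}
We can now prove the main theorem, which we restate.

\begin{thmA}
Let $W$ be a Stein domain with boundary $Y$. If every homomorphism $\pi_1(Y)\to SU(2)$ is trivial, then $W$ is an integer homology ball.
\end{thmA}

\begin{proof}
The hypothesis implies that $Y$ is a homology sphere. Since $W$ has handles of index at most 2, the map $\pi_1(Y)\to\pi_1(W)$ is surjective, $H_3(W)=0$, and $H_2(W)$ is free. In particular $H_1(W)=0$, and the intersection form of $W$ is unimodular. If $W$ is not a homology ball, there are therefore classes $e,e'\in H_2(W)$ with $e\cdot e'=1$.

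Let $X$ be the Lefschetz cobordism \eqref{eq:X}, and shrink $W$ slightly so that it lies in the interior. For an interior point $q\in T$, let $w$ be dual to
\[ \big(\{q\}\times S^1\times[0,1]\big)+e. \]
Then $w\cdot R=1$ and $w\cdot e'=1$. By Proposition \ref{prop:iso}, the map $I_*(X)_w$ is injective on $I_*(R\times S^1|R)_\alpha$, which is nonzero by Theorem \ref{thm:munoz}(2). By Proposition \ref{prop:vanish}, this map is zero. We have reached a contradiction.
\end{proof}

\section{Stein fillings and contact invariants}\label{sec:contact}

We now turn to Theorem \ref{thm:indep}. In Subsection \ref{ssec:insertions} we compute the effect of inserting homology classes in the isomorphism of Proposition \ref{prop:iso}. In Subsection \ref{ssec:factor} we factor that isomorphism through the contact invariant and complete the proof.

\subsection{Recovering the canonical class}\label{ssec:insertions}
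Our aim here is the following identity of formal power series in $t$.

\begin{proposition}\label{prop:exp}
Let $X:Y_0\to Y_1$ be a Lefschetz cobordism, let $w\cdot R$ be odd, and let $\Sigma\in H_2(X;\Z)$. Then on $I_*(Y_0|R)_w$ we have
\[ I_*(X,e^{t\Sigma})_w=\exp\big(\tfrac12t^2\,\Sigma\cdot\Sigma+tK_X\cdot\Sigma\big)\,I_*(X)_w. \]
\end{proposition}

We will read this off from the Donaldson series of a closed manifold, after three short lemmas. The surfaces used in the first come from \cite[Corollary 8.5]{KM95} and \cite[Lemma 4.6]{Siv15}.

\begin{lemma}\label{lem:cap}
There are Lefschetz fibrations $Z_0$ and $Z_1$ over disks which complete $X$ to a Lefschetz fibration $Z=Z_0\cup X\cup Z_1$ over $S^2$, such that $w$ extends to $Z$ and Theorem \ref{thm:structure} applies to $Z$.
\end{lemma}

\begin{proof}
Every mapping class of the closed surface $R$ is a product of right-handed Dehn twists about nonseparating curves. So both ends of $X$ can be capped off by Lefschetz fibrations over disks, and there is also a fibration $L\to S^2$ whose vanishing cycles generate $H_1(R)$. Form $Z_0$ and $Z_1$ by fiber summing each cap with $L\#_RL$. Then $H_1(Z_i)=H_1(Z)=0$, and $w$ extends because $H^3(Z,X)\cong H_1(Z_0)\oplus H_1(Z_1)=0$.

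In $L\#_RL$, the two copies of a Lefschetz thimble form a sphere of square $-2$. A curve meeting its vanishing cycle once sweeps out a torus of square 0 in the neck, which meets the sphere once. Smoothing the union of the sphere and two parallel copies of the torus gives a genus 2 surface of square 2, disjoint from a fiber. Each $Z_i$ contains such a surface, so $b_2^+(Z)>1$. Finally, $b_2^+(Z)$ is odd because $Z$ is almost complex and $b_1(Z)=0$.
\end{proof}

The proof of the next lemma is due to Finashin and Sivek; see \cite[Proposition 3.2]{Siv15}.

\begin{lemma}\label{lem:basic}
If $K$ is a basic class of $Z$ with $K\cdot R=2g-2$, then $K\cdot\Sigma=K_X\cdot\Sigma$.
\end{lemma}

\begin{proof}
Choose $u=\pm w$ so that $u\cdot R>0$. Since $\Sigma\cdot R=0$, Theorem \ref{thm:gompf} applies to $u+n\PD(\Sigma)$ for every $n\in\Z$. We have $(K_Z-K)\cdot R=0$, so \eqref{eq:donaldson} gives
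\[ (K_Z-K)\cdot u+n\,(K_Z-K)\cdot\Sigma\geq0 \qquad\text{for all } n\in\Z. \]
Hence $K\cdot\Sigma=K_Z\cdot\Sigma=K_X\cdot\Sigma$.
\end{proof}

\begin{lemma}\label{lem:relative}
Each $I_*(Y_i|R)_w$ is one-dimensional, and $\mu(x)$ acts on it by $2$. The element $I_*(Z_0)_w(1)$ has a nonzero component $\psi\in I_*(Y_0|R)_w$, and the functional $\phi=I_*(Z_1)_w$ is nonzero on $I_*(Y_1|R)_w$.
\end{lemma}

\begin{proof}
Each $Z_i$ is the union of $R\times D^2$ and a Lefschetz cobordism, and on $R\times D^2$ the class $w$ is dual to $\{\mathrm{pt}\}\times D^2$ modulo 2. By Proposition \ref{prop:iso}, Theorem \ref{thm:munoz}(2) and duality, it suffices to show that the relative invariant $\Psi\in I_*(R\times S^1)_\alpha$ of $R\times D^2$ has a nonzero component in the top eigenspace.

Choose a polynomial $P$ such that $P(\mu(R))$ is the projection onto that eigenspace. This nonzero operator is induced by $R\times S^1\times[0,1]$ with $P(R)$ inserted. Place the insertion in a neighborhood $R\times D^2$ of an interior fiber. Cutting along the boundary of this neighborhood expresses the operator as a linear function of $P(\mu(R))\Psi$. Therefore $P(\mu(R))\Psi\neq0$.
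\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
We compute $\cD^w_Z(sR+t\Sigma)$ by gluing and by Theorem \ref{thm:structure}. Since $R\cdot R=R\cdot\Sigma=0$, this gives
\[ \phi\Big(\big(1+\tfrac12\mu(x)\big)e^{s\mu(R)}\,I_*(X,e^{t\Sigma})_w\,I_*(Z_0)_w(1)\Big)
=e^{t^2\Sigma\cdot\Sigma/2}\sum_Ka_K\,e^{sK\cdot R+tK\cdot\Sigma}. \]
On each side, the coefficient of any power of $t$ is a finite linear combination of the linearly independent functions $s^ke^{\lambda s}$. We compare the terms with $\lambda=2g-2$. On the left these come from the top eigenspaces, which are described by Lemma \ref{lem:relative}, and on the right they come from the classes in Lemma \ref{lem:basic}. We obtain
\[ 2\,\phi\big(I_*(X,e^{t\Sigma})_w\,\psi\big)=a\exp\big(\tfrac12t^2\,\Sigma\cdot\Sigma+tK_X\cdot\Sigma\big) \]
for some constant $a$. Setting $t=0$ shows that $a=2\phi(I_*(X)_w\psi)$. The proposition follows, because $\psi$ spans $I_*(Y_0|R)_w$ and $\phi$ is injective on $I_*(Y_1|R)_w$.
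\end{proof}

\subsection{Linear independence}\label{ssec:factor}
Let $X$ be the Lefschetz cobordism \eqref{eq:X} built from a Stein domain $W$, with $T$ as in Subsection \ref{ssec:theta}. We give it the bundle dual to $\nu=(\alpha\sqcup\eta)\times[0,1]$, and now view it as a cobordism from $-R\times_hS^1$ to $-R\times S^1$. Let
\[ W^\dagger=W\,\natural\,\big(R\times S^1\times[0,1]\big) \]
be the boundary connected sum, taken at $p\in Y$ and at a point of $S\times\{0\}\times\{1\}$. This is a cobordism from $-\bar Y$ to $-R\times S^1$. It contains $\nu$, and it does not depend on the Stein structure or on the fibration. The following decomposition was obtained by handle slides in \cite[\S3.1]{BS18}; it can also be seen directly.

\begin{lemma}\label{lem:factor}
We have $X\cong-V\cup_{-\bar Y}W^\dagger$, compatibly with the cylinders $\nu$ and with the maps from $H_2(W)$.
\end{lemma}

\begin{proof}
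Consider $W\subset X$ as in \eqref{eq:W}. The part $H=W\cap\partial X$ of $Y$ is the union of the pages over the top side of the square, and the frontier of $W$ in $X$ is the complementary handlebody $H'$. The closure of $X\smallsetminus W$ is $R\times S^1\times[0,1]$ with a collar of $S\times[-1,1]\times\{1\}$ removed, so it is again a product. Hence
\[ X=W\cup_{H'}\big(R\times S^1\times[0,1]\big), \]
where $H'$ is identified with $S\times[-1,1]\times\{1\}$, the disks $D_i$ being identified with $c_i\times[-1,1]\times\{1\}$. The end $R\times_hS^1$ of $X$ is $H\cup Q$.

The disks $D_i\subset H'$ are properly embedded in $X$, and they induce the framing $\partial H$ on their boundaries $\gamma_i$. So a neighborhood of $(R\times_hS^1)\cup\bigcup_iD_i$ in $X$ is a copy of $-V$. Removing it leaves $W$ and $R\times S^1\times[0,1]$ glued only along the ball obtained by cutting $H'$ along the $D_i$, and this is $W^\dagger$. The two pieces meet in the union of $H$ and $Q$, each with 2-handles attached along the $\gamma_i$. This is exactly the description of $\bar Y$ in Subsection \ref{ssec:theta}. The cylinder $\nu$ misses $H'$, and the copy of $W$ in $W^\dagger$ is isotopic in $X$ to the original one.
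\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
By Theorem \ref{thm:palf}, we can choose Lefschetz fibrations for $J_1,\dots,J_n$ with a common fiber $S$. Using the same $T$, $\alpha$ and $\eta$ for each, we get Lefschetz cobordisms
\[ X_j=-V_j\cup_{-\bar Y}W^\dagger, \qquad K_{X_j}|_W=-c_1(J_j), \]
and the classes $\Theta(\xi_j)=I_*(-V_j)_\nu(\mathbf1_j)$ all lie in the same group $I_*(-\bar Y|R)_{\alpha\sqcup\eta}$.

The lattice $H_2(W;\Z)$ is not covered by the kernels of finitely many nonzero linear forms. So there is a class $\Sigma\in H_2(W;\Z)$ for which the integers $k_j=c_1(J_j)\cdot\Sigma$ are distinct. The composition law and Proposition \ref{prop:exp} give
\[ I_*(W^\dagger,e^{t\Sigma})_\nu\,\Theta(\xi_j)=I_*(X_j,e^{t\Sigma})_\nu(\mathbf1_j)=e^{t^2\Sigma\cdot\Sigma/2}\,e^{-k_jt}\,y_j, \]
where $y_j=I_*(X_j)_\nu(\mathbf1_j)$ is nonzero by Proposition \ref{prop:iso}. The map $I_*(W^\dagger,e^{t\Sigma})_\nu$ does not depend on $j$. Any relation $\sum_jb_j\Theta(\xi_j)=0$ therefore implies
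\[ \sum_jb_j\,e^{-k_jt}\,y_j=0. \]
Since the power series $e^{-k_jt}$ are linearly independent, every $b_j$ is zero.
\end{proof}

\end{document}
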